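\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\apx}{\textsc{apx}}
\newcommand{\nb}{\textsc{Neighbour}}
\newcommand{\minisec}[1]{\bigskip\noindent\textbf{#1.~~}}

\title{One Rule for Golden Tickets and Wooden Spoons\\ in Budget-Feasible Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A buyer with a fixed budget wants to hire a valuable set of agents whose costs are private. De Keijzer, Sch\"afer, Tsikiridis and Ventre (2025) showed that, for monotone subadditive valuations, any $\gamma$-approximation algorithm for this task can be turned into a deterministic budget-feasible mechanism that is not obviously manipulable (NOM) and has approximation ratio $\max\{2,\gamma\}$. We give a simpler proof. We place the agents on a cycle and, on a few special profiles, reject one agent and pay the whole budget to its predecessor. This one rule supplies all the best and worst cases that NOM requires, and one application of subadditivity bounds its loss.

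We also prove the matching lower bound of $2$ directly, without a characterization of NOM. Like the original argument, ours needs the best case of a truthful agent to be attained. We show that this hypothesis is necessary: if the best case is only a supremum, the optimal ratio is the golden ratio.
\end{abstract}

\section{Introduction}

Suppose that a buyer can hire any subset of $n$ agents but can spend at most $B$. The value of each subset is public, while the cost of each agent is private. Singer~\cite{singer} asked how well the buyer can do when the payments must both fit the budget and induce truthful bids. If truthfulness is to be a dominant strategy, deterministic mechanisms lose a factor of at least $1+\sqrt2$, already for additive values~\cite{cgl}.

What if the agents only notice simple ways to gain from a lie? Troyan and Morrill~\cite{tm} call a mechanism \emph{not obviously manipulable (NOM)} if no lie improves an agent's best case or worst case, taken over the bids of the others. The main theorem of de Keijzer, Sch\"afer, Tsikiridis and Ventre~\cite{dkstv} is that this weaker requirement permits a ratio of $2$ for all monotone subadditive valuations. They complement it with a matching lower bound.

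\minisec{Our Contributions and Technical Merits}
We first reprove the guarantee of \cite[Theorem~3.3]{dkstv}, under the same assumptions, with a new mechanism.

\begin{description}
\item[Main Result 1:] For monotone subadditive valuations, one call to a $\gamma$-approximation algorithm suffices for a deterministic, individually rational, budget-feasible NOM mechanism with ratio $\max\{2,\gamma\}$ (Theorem~\ref{thm:main}).
\end{description}

To obtain NOM, it is enough that every bid of every agent has a \emph{golden ticket}, where the bids of the others cause the agent to be paid $B$, and a \emph{wooden spoon}, where they cause it to be paid $0$. The difficulty is to provide all of these consistently while losing little value. The proof in~\cite{dkstv} sorts the agents by value and uses three families of special profiles: a staircase of tickets, a spoon for the last agent, and a different spoon for the rest. Each family has its own outcome and its own approximation argument. The families must be checked for interference, and the bid $B$ and the all-zero profile need separate attention.

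Our idea is to let \emph{the ticket of one agent be the spoon of the next}. If all agents other than two neighbours on a cycle bid $0$, we can reject the second neighbour, pay $B$ to the first, and hire everybody else for free. This is individually rational whatever the two neighbours bid. It also loses only one agent, which is harmless unless that agent is valuable enough to be hired alone. The three families thus become one rule, and no sorting is needed.

\begin{description}
\item[Main Result 2:] The ratio $2$ is optimal among NOM mechanisms whose best cases are attained (Theorem~\ref{thm:lower}). Without attainment, the optimal ratio is $\varphi=(1+\sqrt5)/2$ (Theorem~\ref{thm:phi}).
\end{description}

In~\cite{dkstv}, NOM is defined with suprema, but the proof of the lower bound of $2$ picks a profile at which a supremum is reached. We make this hypothesis explicit and shorten the proof to one paragraph. Theorem~\ref{thm:phi} shows that the bound is false without the hypothesis, and this is its only role here. The proof of the tight bound of $2$ is entirely contained in Sections~\ref{sec:upper} and~\ref{sec:lower}.

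\minisec{Related Work}
Golden tickets and wooden spoons are due to Archbold, de Keijzer and Ventre~\cite{ww}. The closest work to ours is~\cite{dkstv}, which brought them to budget-feasible procurement. From it we keep the sufficient condition in Lemma~\ref{lem:nom} and the overall plan: hire a dominant agent if there is one, and otherwise pay as bid outside a set of special profiles. Our two lower-bound instances also come from~\cite{dkstv}, as does the threshold used in Section~\ref{sec:phi}. The cyclic rule, and the way Section~\ref{sec:phi} obtains the best-case condition, are new to our knowledge.

Under dominant strategies, recent results include a deterministic $3.796$-approximation for monotone submodular valuations by Han and Lu~\cite{hl} and a constant approximation for subadditive valuations by Anagnostides et al.~\cite{abl}. None of our proofs relies on an external result.

\section{Model and Preliminaries}

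We work in the model of~\cite{dkstv}. There are agents $N=\{1,\dots,n\}$, a budget $B>0$, and a public valuation $V:2^N\to\mathbb{R}_{\ge0}$ with $V(\emptyset)=0$. The valuation is \emph{monotone}, meaning $V(S)\le V(T)$ for $S\subseteq T$, and \emph{subadditive}, meaning $V(S\cup T)\le V(S)+V(T)$ for all $S,T$. Agent $i$ has a true cost $t_i\in[0,B]$ and bids $c_i\in[0,B]$. A deterministic mechanism maps each profile $\vec c$ to hiring decisions $x_i(\vec c)\in\{0,1\}$ and payments $p_i(\vec c)\ge0$. The utility of agent $i$ is $u_i^{t_i}(\vec c)=p_i(\vec c)-t_ix_i(\vec c)$.

\begin{definition}[Non-obvious manipulability~\cite{tm}]
A mechanism is \emph{NOM} if, for all $i\in N$ and $t_i,c_i\in[0,B]$,
\begin{align}
\sup_{\vec c_{-i}}u_i^{t_i}(t_i,\vec c_{-i})&\ge\sup_{\vec c_{-i}}u_i^{t_i}(c_i,\vec c_{-i}),\tag{BNOM}\\
\inf_{\vec c_{-i}}u_i^{t_i}(t_i,\vec c_{-i})&\ge\inf_{\vec c_{-i}}u_i^{t_i}(c_i,\vec c_{-i}).\tag{WNOM}
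\end{align}
It \emph{attains its best cases} if the supremum on the left of (BNOM) is always a maximum.
\end{definition}

\minisec{Additional Design Objectives}
We require three properties on every profile.
\begin{itemize}\itemsep0pt
\item \emph{Individual rationality (IR):} $p_i\ge c_ix_i$ for all $i$. In particular, truthful utilities are non-negative.
\item \emph{Normalized payments (NP):} $p_i=0$ whenever $x_i=0$.
\item \emph{Budget feasibility (BF):} $\sum_i p_i\le B$.
\end{itemize}

\minisec{Approximation Guarantees}
A set $S$ is \emph{affordable} if $\sum_{i\in S}c_i\le B$. Let $\opt(\vec c)$ be the largest value of an affordable set, so that $\opt(\vec c)\le V(N)$. A mechanism is \emph{$\alpha$-approximate} if it always hires a set of value at least $\opt(\vec c)/\alpha$. We fix a deterministic algorithm \apx{} that returns an affordable set of value at least $\opt(\vec c)/\gamma$, where $\gamma\ge1$.

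\section{A Cyclic NOM Budget-Feasible Mechanism}\label{sec:upper}

In this section we prove Main Result~1. Section~\ref{sec:tickets} recalls the sufficient condition for NOM, and Section~\ref{sec:mech} presents and analyses the mechanism.

\subsection{NOM Through Golden Tickets and Wooden Spoons}\label{sec:tickets}

Fix an agent $i$ and a bid $c_i$. We call $\vec c_{-i}$ a \emph{golden ticket} if $p_i(c_i,\vec c_{-i})=B$, and a \emph{wooden spoon} if $p_i(c_i,\vec c_{-i})=0$.

\begin{lemma}\label{lem:nom}
An IR, NP and BF mechanism is NOM if every bid of every agent has a golden ticket and a wooden spoon.
\end{lemma}

\begin{proof}
By BF and NP, no bid yields utility above $B-t_i$, and the truthful bid yields this much at its ticket. This gives (BNOM). Every bid yields utility at most $0$ at its spoon, whereas truthful utilities are non-negative. This gives (WNOM).
\end{proof}

\subsection{Approximation Mechanism for Subadditive Valuations}\label{sec:mech}

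We read the names of the agents modulo $n$, so that agent $n$ precedes agent $1$.

\begin{mechanism}[\nb]
Apply the first rule whose condition holds.
\begin{enumerate}\itemsep2pt
\item If some agent $k$ has $V(\{k\})\ge V(N)/2$, hire only the first such agent and pay it $B$.
\item If the set of agents with positive bids is $\{j\}$ or $\{j-1,j\}$ for some $j$, hire $N\setminus\{j\}$ and pay $B$ to agent $j-1$.
\item Hire the set returned by \apx{} and pay each hired agent its bid.
\end{enumerate}
All other payments are $0$.
\end{mechanism}

If Rule~1 does not apply, then $V(N)\le\sum_kV(\{k\})<nV(N)/2$, and so $n\ge3$. On a cycle of length at least three, two agents cannot each precede the other. Hence the agent $j$ in Rule~2 is unique.

\begin{theorem}\label{thm:main}
For every monotone subadditive valuation, \nb{} is IR, NP, BF, NOM and $\max\{2,\gamma\}$-approximate.
\end{theorem}

\begin{proof}
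Each rule satisfies IR, NP and BF. For Rule~2, note that all hired agents other than $j-1$ bid $0$.

The condition of Rule~1 does not involve the bids. If it holds, the outcome is constant, hence NOM, and has value at least $V(N)/2$. Assume from now on that it fails.

\emph{Approximation.} Rule~3 is $\gamma$-approximate. Rule~2 is $2$-approximate because
\begin{equation}\label{eq:loss}
V(N\setminus\{j\})\ \ge\ V(N)-V(\{j\})\ >\ V(N)/2 .
\end{equation}

\emph{Incentives.} Fix an agent $i$ and a bid $c_i\in[0,B]$. Let one neighbour of $i$ bid $B$, and let the remaining $n-2$ agents bid $0$.
\begin{itemize}\itemsep0pt
\item If the neighbour is $i+1$, Rule~2 applies with $j=i+1$ and pays $B$ to $i$. This is a golden ticket.
\item If the neighbour is $i-1$, Rule~2 applies with $j=i$ or $j=i-1$ and pays only agent $i-1$ or agent $i-2$. Neither is $i$, since $n\ge3$. This is a wooden spoon.
\end{itemize}
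By Lemma~\ref{lem:nom}, the mechanism is NOM.
\end{proof}

For a fixed bid $c_i$, the utility of agent $i$ lies in the finite set $\{0,\,c_i-t_i,\,B-t_i\}$. Thus \nb{} attains its best cases. Inequality~\eqref{eq:loss} also gives more when agents are small: if $V(\{k\})\le\theta V(N)$ for all $k$, where $\theta<1/2$, then the ratio is at most $\max\{1/(1-\theta),\gamma\}$.

\minisec{Computational Constraints}
The mechanism uses $n+1$ value queries, at most one call to \apx{}, and $O(n)$ further operations. An exact solver gives ratio $2$ for all monotone subadditive valuations. For monotone submodular valuations, the polynomial-time algorithm of Sviridenko~\cite{svi} has $\gamma=e/(e-1)<2$, so ratio $2$ is achieved in polynomial time.

\section{Impossibility Results}

We now show that Theorem~\ref{thm:main} is tight when best cases are attained, and then determine the optimal ratio when they need not be.

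\subsection{Attained Best Cases and Approximation Bound of 2}\label{sec:lower}

The instance and the final contradiction below are those of \cite[Section~4.1]{dkstv}. A single misreport replaces the characterization of (BNOM) used there.

\begin{theorem}\label{thm:lower}
No deterministic IR and BF mechanism that satisfies (BNOM) and attains its best cases has approximation ratio below $2$, even for additive valuations.
\end{theorem}

\begin{proof}
Take two agents and $V(S)=|S|$. A ratio below $2$ forces both to be hired whenever $c_1+c_2\le B$. By IR, $p_1(B,0)\ge B$, so agent~1 with true cost $0$ can obtain utility $B$ by bidding $B$. By (BNOM) and attainment, $p_1(0,c_2)\ge B$ for some $c_2$. Agent~2 is also hired on this profile, so BF and IR force $c_2=0$. Hence $p_1(0,0)\ge B$. Symmetrically, $p_2(0,0)\ge B$, which contradicts BF.
\end{proof}

\subsection{Unattained Best Cases and Approximation Bound of \texorpdfstring{$\varphi$}{phi}}\label{sec:phi}

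If a best case only has to be approached, it can be provided at no loss in value: when the other bids are tiny, hire everyone and give one agent the unspent budget. We combine this observation with the threshold idea of the \textsc{GoldenMechanism} in \cite[Section~4.2]{dkstv}, where the ratio $\varphi$ is obtained for (WNOM) alone. We use $1+1/\varphi=\varphi$ throughout.

\begin{theorem}\label{thm:phi}
For every monotone subadditive valuation there is a deterministic IR, NP, BF and NOM mechanism that is $\varphi$-approximate. No smaller ratio is possible, even for additive valuations.
\end{theorem}

\begin{proof}
For the lower bound we follow~\cite{dkstv} and take two agents with additive values $\varphi$ and $1$. A ratio below $\varphi$ forces agent~1 to be hired on every profile, so bidding $B$ guarantees it the payment $B$. By (WNOM) with $t_1=0$, it is also paid $B$ at $(0,B)$. Agent~2 cannot be hired there, and the ratio is $(\varphi+1)/\varphi=\varphi$, a contradiction. We turn to the upper bound.

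\smallskip
\emph{Two easy cases.} If some agent $k$ has $V(\{k\})\ge V(N)/\varphi$, always hire it alone and pay it $B$. Otherwise $n\ge2$. If now $V(N\setminus\{j\})\ge V(N)/\varphi$ for all $j$, then $n\ge3$. In that case we use Rules~2 and~3 of \nb{} with an exact solver. They are $\varphi$-approximate, and they are NOM by the argument for Theorem~\ref{thm:main}.

After renaming the agents, we may therefore assume that both $V(\{1\})$ and $V(N\setminus\{1\})$ are less than $V(N)/\varphi$. Their sum is at least $V(N)$, so each is less than $\varphi$ times the other.

\smallskip
\emph{The threshold.} Write a profile as $(z,\vec d)$, where $z$ is the bid of agent~1. Let $f(z,\vec d)$ be the largest value of an affordable set containing agent~1, and let $g(\vec d)$ be the largest value of an affordable set not containing it. Then
\begin{gather}
\opt(z,\vec d)=\max\{f(z,\vec d),g(\vec d)\}\le V(\{1\})+g(\vec d),\label{eq:opt}\\
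g(\vec d)<\varphi V(\{1\})\le\varphi f(z,\vec d),\qquad \varphi g(\vec d)<V(N).\label{eq:fg}
\end{gather}
Let $Z$ be the set of all $z\in[0,B]$ with $f(z,\vec d)<\varphi g(\vec d)$ for some $\vec d$, and let $w=\inf Z$. Taking $\vec d=(B/n,\dots,B/n)$ shows that $Z$ contains $(B-B/n,B]$, so $w<B$. Since $f$ is non-increasing in $z$, we have $(w,B]\subseteq Z$. If $w>0$, then $w\notin Z$: for fixed $\vec d$, a sufficiently small decrease of $z$ leaves the affordable sets unchanged.

Define $h(z)=\min\{B-w,\,2(B-z)\}$ for $w<z<B$, and $h(B)=B-w$. Thus $B-z<h(z)\le B-w$ for all $z\in(w,B]$.

\smallskip
\emph{The mechanism.} Let $z'=\max\{z,w\}$. Apply the first rule whose condition holds, with ties between sets broken in a fixed way.
\begin{enumerate}\itemsep2pt
\item[(a)] If $z>w$, every entry of $\vec d$ is at most $h(z)$, and $f(z,\vec d)<\varphi g(\vec d)$, hire a set attaining $g(\vec d)$ and pay its members their bids.
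\item[(b)] If $N$ is affordable under $(z',\vec d)$, hire $N$ and pay $(z',\vec d)$. Give the rest of the budget to agent $\lfloor B/\mu\rfloor$ modulo $n$, where $\mu$ is the least positive bid in $(z,\vec d)$, or $\mu=B$ if there is none.
\item[(c)] Hire a set attaining $f(z',\vec d)$ and pay its members their entries in $(z',\vec d)$.
\end{enumerate}
Agents who are not hired receive nothing. Each rule satisfies IR, NP and BF.

\smallskip
\emph{Approximation.} Rule~(a) is $\varphi$-approximate by its condition and~\eqref{eq:opt}. The other two rules obtain the value $f(z',\vec d)$. If $z\ge w$, this is at least $\opt(z,\vec d)/\varphi$ by~\eqref{eq:opt} and~\eqref{eq:fg}. If $z<w$, then $w\notin Z$, and so
\[
\opt(z,\vec d)\le V(\{1\})+g(\vec d)\le(1+1/\varphi)\,f(w,\vec d)=\varphi f(w,\vec d).
\]

\emph{Best cases.} Put $b_1=B$ and $b_i=B-w$ for $i\ne1$. Then $p_i\le b_i$ always, because Rule~(a) pays each agent at most $h(z)$, and the other rules pay agent~1 at least $w$. Hence no bid yields utility above $\max\{b_i-t_i,0\}$. For $t_i\ge b_i$, this proves (BNOM) by IR.

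For $t_i<b_i$, let $i$ bid truthfully and let all others bid $B/m$, where $m\equiv i\pmod n$. For large $m$, we have $\mu=B/m$, and $N$ is affordable under $(z',\vec d)$. Then $f(z,\vec d)=V(N)$, so~\eqref{eq:fg} excludes Rule~(a). Rule~(b) gives the rest of the budget to $i$, whose payment tends to $b_i$ as $m\to\infty$. This proves (BNOM).

\smallskip
\emph{Worst cases.} Put $w_1=w$ and $w_i=0$ for $i\ne1$. A truthful agent always has utility at least $\max\{w_i-t_i,0\}$, by IR and because agent~1 is hired and paid at least $w$ whenever $z\le w$. For (WNOM), it therefore suffices to find, for each bid of each agent $i$, a profile with $p_i\le w_i$.
\begin{itemize}\itemsep2pt
\item Suppose $c_i\le w_i$. Let all others bid $B$. Then Rule~(b), if it applies, has no budget left over, so $p_i\le w_i$.
\item Suppose $i\ne1$ and $c_i>0$. Let agent~1 bid $z\in(w,B)$ with $2(B-z)<c_i$. Then $c_i>h(z)$, which excludes Rule~(a), and $z+c_i>B$. So agent~1 is hired and $i$ is not.
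\item Suppose $i=1$ and $z>w$. Choose $\vec d$ with $f(z,\vec d)<\varphi g(\vec d)$, and lower every entry above $h(z)$ to $h(z)$. This does not decrease $g$. It leaves $f$ unchanged, because the lowered entries still exceed $B-z$. So Rule~(a) applies and $p_1=0$.\qedhere
\end{itemize}
\end{proof}

\end{document}
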